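\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}
\title{Suprema of Incomparable Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Any two linear orders have a common upper bound under embeddability. The supremum problem for linear orders asks whether two incomparable orders can ever have a least one.

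We show in \ax{ZFC} that they can, even when both are sets of reals (Theorem \ref{real:thm}), but not when both are countable or, more generally, $\sigma$-scattered (Theorem \ref{negative:thm}). We then show that every distributive lattice embeds into the class of linear orders with its joins and meets preserved (Theorem \ref{large:thm}).

\section{Introduction}
\subsection{Background and main results}

The question whether two incomparable linear orders can have a supremum is one of the problems on embeddability recorded in Fra\"iss\'e's book \cite{fraisse}, and goes back to Sabbagh in the 1970s.\footnote{We give this attribution from memory. We know of no earlier solution.} The supremum is to be taken among \emph{all} linear orders: one asks for incomparable $A$ and $B$, and an order $S$, such that an arbitrary linear order embeds $S$ exactly when it embeds both $A$ and $B$.

It has been known since the work of Dushnik and Miller \cite{dushnikmiller} and Sierpi\'nski \cite{sierpinski} that embeddability between sets of reals is complicated, with infinite descending sequences and antichains of size $2^{\cc}$, where $\cc=2^{\aleph_0}$. Those constructions control the embeddings between the sets being built. For a supremum we must also control every order into which the sets embed. Our main results are as follows.

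\begin{thm}\label{real:thm}
There are a set $T$ of size $\cc$ and sets of reals $A_I$, for $I\subseteq T$, such that:
\begin{enumerate}[(a)]
\item $A_I$ embeds into $A_J$ if and only if $I\subseteq J$;
\item for every non-empty $\II\subseteq\mathcal P(T)$, the family $\{A_I:I\in\II\}$ has supremum $A_{\bigcup\II}$ and infimum $A_{\bigcap\II}$ in the class of all linear orders.
\end{enumerate}
In particular, there are two incomparable linear orders with a supremum.
\end{thm}

\begin{thm}\label{negative:thm}
If $S$ is a supremum of two incomparable linear orders, then there is an infinite strictly descending sequence of linear orders below $S$. Consequently, no two incomparable $\sigma$-scattered orders have a supremum.
\end{thm}

There are only $2^{\cc}$ sets of reals, so the lattice in Theorem \ref{real:thm} has the largest possible size. If we allow arbitrary linear orders, there is no bound.

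\begin{thm}\label{large:thm}
For every infinite cardinal $\kappa$ there are linear orders $L_I$, for $I\subseteq\kappa$, which satisfy the analogues of (a) and (b). Consequently, every distributive lattice embeds into the class of linear orders by a map taking joins to suprema and meets to infima.
\end{thm}

We fix notation in \S\ref{notation:sub}, show in \S\ref{choice:sub} that Theorem \ref{real:thm} needs the Axiom of Choice, and describe the idea of the construction in \S\ref{motivation:sub}. Theorems \ref{real:thm}, \ref{negative:thm} and \ref{large:thm} are proved in \S\ref{positive:sec}, \S\ref{negative:sec} and \S\ref{large:sec} respectively.

\subsection{Terminology and notation}\label{notation:sub}

An \emph{embedding} of linear orders is a strictly increasing map. We write $A\le B$ if $A$ embeds into $B$, and $A<B$ if in addition $B\not\le A$. The orders $A$ and $B$ are \emph{equimorphic} if each embeds into the other, and \emph{incomparable} if neither does. Subsets of a linear order carry the induced order, and $A+B$ is a copy of $A$ followed by a copy of $B$. To avoid a clash with this notation, for $Y,Z\subseteq\R$ we write
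\[Y\oplus Z\coloneqq\{y+z:y\in Y,\ z\in Z\}.\]

\begin{defn}
Let $\mathcal A$ be a non-empty set of linear orders. A linear order $S$ is a \emph{supremum} of $\mathcal A$ if, for every linear order $U$,
\[S\le U\iff A\le U\text{ for all }A\in\mathcal A.\]
It is an \emph{infimum} of $\mathcal A$ if, for every linear order $D$,
\[D\le S\iff D\le A\text{ for all }A\in\mathcal A.\]
\end{defn}

Both are unique up to equimorphism when they exist. An order is \emph{scattered} if $\Q$ does not embed into it, and \emph{$\sigma$-scattered} if it is a countable union of scattered subsets. Countable orders are $\sigma$-scattered, as are suborders and finite sums of $\sigma$-scattered orders. We use one deep result about these orders.

\begin{thm}[Laver \cite{laver}]\label{laver:thm}
The $\sigma$-scattered orders are well-quasi-ordered by embeddability. In particular, there is no infinite strictly descending sequence of them.
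\end{thm}

\subsection{A note on the Axiom of Choice}\label{choice:sub}

Outside this subsection we work in \ax{ZFC}. The proof of Theorem \ref{real:thm} uses a well-ordering of $\R$, and Dependent Choice would not be enough.

\begin{obs}
\ax{(ZF + DC)} If every uncountable set of reals has a non-empty perfect subset, then no two incomparable sets of reals have a supremum.
\end{obs}
\begin{proof}
A non-empty perfect set contains an order-isomorphic copy of $\R$; see \cite[\S3]{gardiner} for a proof from countable choice for sets of reals. So every set of reals embeds into every uncountable one, and two incomparable sets $A$ and $B$ must both be countable. A supremum would embed into $A+B$, and so would be countable too. Our proof of the first assertion of Theorem \ref{negative:thm} uses only \ax{DC}, and the countable case of Theorem \ref{laver:thm} is provable in second-order arithmetic \cite{montalban}. Hence there is no supremum.
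\end{proof}

The hypothesis holds in Solovay's model \cite{solovay}, so it is consistent relative to an inaccessible cardinal.

\subsection{Motivation}\label{motivation:sub}

If $S$ is a supremum of incomparable orders $A$ and $B$, then $S$ embeds into neither of them but into every common extension. This weaker phenomenon already occurs among countable orders, by the following example, for which we claim no novelty (cf.\ the treatment of faithful extensions in \cite{fraisse}). Writing $\omega^*$ for the reverse of $\omega$, let
\[A=\omega^*+\omega^*+\cdots,\qquad B=\cdots+\omega+\omega.\]
Neither embeds $\omega+\omega^*$. In a common extension, either all of $A$ precedes all of $B$, or some point of $B$ is at most some point of $A$. Both cases give a copy of $\omega+\omega^*$. However, $\omega+\omega^*$ is not an upper bound for $A$ and $B$, and Theorem \ref{negative:thm} shows that no countable example can overcome this.

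Our orders behave like rulers of length $1$, carrying some optional marks. Place two such rulers inside an arbitrary linear order. If their scales agree everywhere, we can read off a single ruler bearing the marks of both. If the scales disagree anywhere, we can follow one ruler up to the point of disagreement and then change to the other, which gains a little length. We arrange that any gain, however small, makes room for all the optional marks at once. Lebesgue measure will show that a single ruler allows no gain.

\section{Suprema of sets of reals}\label{positive:sec}

Set
\[G\coloneqq\{r+n\sqrt2:r\in\Q,\ n\in\Z\},\qquad
\Gamma\coloneqq\{r+n\sqrt2:r\in\Q,\ n\in\Z,\ n\ge1\}.\]
Then $G$ is a countable subgroup of $\R$. The set $\Gamma\subseteq G$ is dense in $\R$ and closed under addition, and $0\notin\Gamma$. By a \emph{coset} we mean a coset of $G$ in $\R$. For a strictly increasing function $F:(0,1)\to[0,1]$, define the Borel set
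\[E_F\coloneqq\{x\in(0,1):F(x)-x\notin G\}.\]

\begin{lemma}\label{measure:lemma}
If $F:(0,1)\to[0,1]$ is strictly increasing and $E_F$ is countable, then $F$ is the identity.
\end{lemma}
\begin{proof}
Let $0<a<b<1$. The Borel sets $Z_g\coloneqq\{x\in(a,b):F(x)=x+g\}$, for $g\in G$, partition $(a,b)\setminus E_F$, so their Lebesgue measures add up to $b-a$. Their images under $F$ are pairwise disjoint subsets of $(F(a),F(b))$, and the image of $Z_g$ is a translate of $Z_g$. Therefore
\[F(b)-F(a)\ge b-a.\]
Since $F(a)\ge0$, letting $a\to0$ gives $F(b)\ge b$. Since $F(b)\le1$, letting $b\to1$ gives $F(a)\le a$.
\end{proof}

The next lemma is a diagonalisation in the manner of \cite{dushnikmiller}. The idea of diagonalising against increasing maps while retaining translations appears in Ohkuma's construction of uniquely transitive orders \cite{ohkuma}.

\begin{lemma}\label{rigid:lemma}
There is a set $T\subseteq(0,1)$ of size $\cc$, whose elements lie in distinct cosets, such that the set
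\[X\coloneqq(T\oplus\Gamma)\cap(0,1)\]
has no embedding into $X\cup T$ other than the inclusion.
\end{lemma}
\begin{proof}
An increasing function on $(0,1)$ is determined by its restriction to the rationals and its countably many points of discontinuity, so there are only $\cc$ such functions. List as $\langle F_\xi:\xi<\cc\rangle$ the strictly increasing $F:(0,1)\to[0,1]$ for which $E_F$ is uncountable. (There are $\cc$ of these, as the maps $x\mapsto cx$ with $0<c<1$ show.) Each $E_{F_\xi}$ is an uncountable Borel set, and so has size $\cc$.

By recursion on $\xi<\cc$, choose a point $x_\xi\in E_{F_\xi}$ at which $F_\xi$ is continuous, such that neither $x_\xi$ nor $F_\xi(x_\xi)$ belongs to
\[\{x_\zeta,F_\zeta(x_\zeta):\zeta<\xi\}\oplus G.\]
This is possible because the displayed set has size less than $\cc$ and $F_\xi$ is injective. As $x_\xi\in E_{F_\xi}$, the reals $x_\xi$ and $F_\xi(x_\xi)$, for $\xi<\cc$, all lie in distinct cosets. Using the density of $\Gamma$, choose $t_\xi\in(0,1)$ with $x_\xi-t_\xi\in\Gamma$, and let $T\coloneqq\{t_\xi:\xi<\cc\}$. Then $X$ is dense in $(0,1)$, and for every $\xi<\cc$,
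\begin{equation}\label{killed:eq}
x_\xi\in X\quad\text{and}\quad F_\xi(x_\xi)\notin X\cup T.
\end{equation}

Now let $f:X\to X\cup T$ be an embedding, and for $x\in(0,1)$ put
\[F(x)\coloneqq\sup\{f(y):y\in X,\ y<x\}.\]
Since $X$ is dense, $F$ is strictly increasing. If $x\in X$ and $x<x'<1$, then $F(x)\le f(x)\le F(x')$. Thus $f$ agrees with $F$ at every point of $X$ where $F$ is continuous. By \eqref{killed:eq}, $F$ is not one of the $F_\xi$, so $E_F$ is countable. By Lemma \ref{measure:lemma}, $F$ is the identity. In particular it is continuous, and so $f(x)=x$ for all $x\in X$.
\end{proof}

Fix $T$ and $X$ as in Lemma \ref{rigid:lemma} for the rest of the paper. They are disjoint, because $0\notin\Gamma$ and the elements of $T$ lie in distinct cosets. For $I\subseteq T$ define
\[A_I\coloneqq X\cup I.\]
Since $\Gamma$ is closed under addition, we have the following.

\begin{obs}\label{shift:obs}
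If $x\in A_T$, $\gamma\in\Gamma$ and $0<x+\gamma<1$, then $x+\gamma\in X$.
\end{obs}

\begin{proof}[Proof of Theorem \ref{real:thm}]
By Lemma \ref{rigid:lemma}, an embedding of $A_I$ into $A_J$ fixes the dense set $X$ pointwise, and therefore fixes $A_I$ pointwise. This gives (a).

For (b), it is clear that $A_{\bigcup\II}$ is an upper bound and $A_{\bigcap\II}$ a lower bound for the family. The following two claims complete the proof of (b).

\begin{claim}\label{sup:claim}
If $A_I\le U$ for all $I\in\II$, then $A_{\bigcup\II}\le U$.
\end{claim}
\begin{claimproof}
Fix embeddings $e_I:A_I\to U$ for $I\in\II$. Suppose first that $e_J(y)<e_I(x)$ whenever $I,J\in\II$, $x\in A_I$, $y\in A_J$ and $y<x$. For each $x\in A_{\bigcup\II}$ choose $I(x)\in\II$ with $x\in A_{I(x)}$. Then $x\mapsto e_{I(x)}(x)$ is an embedding.

Otherwise, there are $I,J\in\II$, $x\in A_I$ and $y\in A_J$ with
\[y<x\quad\text{and}\quad e_I(x)\le e_J(y).\]
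Pick a real $m\in(y,x)$, and pick $\gamma,\gamma'\in\Gamma$ with $0<\gamma<x-m$ and $y-m<\gamma'<0$. For $v\in A_T$ put
\[e(v)\coloneqq\begin{cases*}
e_I(v+\gamma)& if $v\le m$;\\
e_J(v+\gamma')& if $v>m$.
\end{cases*}\]
In the first case $v+\gamma\in(0,x)$, and in the second $v+\gamma'\in(y,1)$. By Observation \ref{shift:obs} these points belong to $X$, so $e$ is well defined. It is strictly increasing on each of the two pieces. Its values on the first piece are below $e_I(x)$, and its values on the second are above $e_J(y)$. Hence $e$ embeds the whole of $A_T$ into $U$.
\end{claimproof}

\begin{claim}\label{inf:claim}
If $D\le A_I$ for all $I\in\II$, then $D\le A_{\bigcap\II}$.
\end{claim}
\begin{claimproof}
Fix embeddings $d_I:D\to A_I$ for $I\in\II$. If they are all the same function, then its range is contained in $A_{\bigcap\II}$.

Otherwise, there are $I,J\in\II$, $z\in D$ and a real $m$ with $d_I(z)<m<d_J(z)$. Pick $\gamma,\gamma'\in\Gamma$ with $0<\gamma<m-d_I(z)$ and $m-d_J(z)<\gamma'<0$. For $v\in D$ put
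\[d(v)\coloneqq\begin{cases*}
d_I(v)+\gamma& if $v\le z$;\\
d_J(v)+\gamma'& if $v>z$.
\end{cases*}\]
The values lie in $(0,m)$ in the first case and in $(m,1)$ in the second. By Observation \ref{shift:obs}, $d$ is an embedding of $D$ into $X$.
\end{claimproof}

Finally, if $s,t\in T$ are distinct, then $X\cup\{s\}$ and $X\cup\{t\}$ are incomparable by (a), and have supremum $X\cup\{s,t\}$ by (b).
\end{proof}

\section{Negative results}\label{negative:sec}

\begin{defn}
A non-empty linear order $C$ is \emph{indecomposable} if $C=C'+C''$ implies that $C\le C'$ or $C\le C''$.
\end{defn}

If an indecomposable order $C$ is cut into finitely many consecutive intervals, then it embeds into one of them. Indeed, if it does not embed into the first, then it embeds into the sum of the others. Taking preimages cuts $C$ into fewer intervals, and we conclude by induction.

\begin{obs}\label{index:obs}
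Suppose that $C_1,\dots,C_n$ are indecomposable and
\[C_1+\dots+C_n\le U_0+\dots+U_m.\]
Then there is a non-decreasing $\varphi:\{1,\dots,n\}\to\{0,\dots,m\}$ such that, for each $l$, the sum of the $C_k$ with $\varphi(k)=l$ embeds into $U_l$.
\end{obs}
\begin{proof}
Given an embedding $e$, choose $\varphi(k)$ so that $C_k\le e[C_k]\cap U_{\varphi(k)}$. These intersections are non-empty and occur in the order of their indices $k$.
\end{proof}

We now work with decompositions into as few indecomposable orders as possible. For scattered orders, such decompositions were studied by Jullien \cite{jullien}.

\begin{prop}\label{avoid:prop}
Let $S$ be a finite sum of indecomposable orders, and let $A<S$ and $B<S$. Then there is a linear order $U$ with $A\le U$, $B\le U$ and $S\not\le U$.
\end{prop}
\begin{proof}
Replacing $S$ by an equimorphic order, we may assume that $S=C_1+\dots+C_n$, where the $C_k$ are indecomposable and no order equimorphic to $S$ is a sum of fewer indecomposable orders. In particular,
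\begin{equation}\label{minimal:eq}
S\not\le S\setminus C_k\quad\text{for }1\le k\le n.
\end{equation}

\begin{claim}\label{pair:claim}
For $1\le k<n$ there is an order $V_k$ which embeds both $C_k$ and $C_{k+1}$, but not $C_k+C_{k+1}$.
\end{claim}
\begin{claimproof}
If $C_k$ and $C_{k+1}$ are comparable, let $V_k$ be one of them into which the other embeds, and apply \eqref{minimal:eq}. If they are incomparable, let $V_k\coloneqq C_{k+1}+C_k$. An embedding of $C_k+C_{k+1}$ into $V_k$ would give a map $\varphi$ as in Observation \ref{index:obs} which sends the first summand to the second and the second to the first. But $\varphi$ is non-decreasing.
\end{claimproof}

Regard $A$ and $B$ as subsets of $S$. Since $S$ embeds into neither, there are $i$ and $j$ with $C_i\not\le A\cap C_i$ and $C_j\not\le B\cap C_j$. By symmetry, assume that $i\le j$. Let $U\coloneqq U_0+\dots+U_n$, where
\[U_l\coloneqq\begin{cases*}
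C_{l+1}& if $l<i-1$;\\
A\cap C_i& if $l=i-1$;\\
V_l& if $i\le l<j$;\\
B\cap C_j& if $l=j$;\\
C_l& if $l>j$.
\end{cases*}\]
We have $A\cap C_k\le U_{k-1}$ for $k\le j$ and $A\cap C_k\le U_k$ for $k>j$, so $A\le U$. Likewise $B\cap C_k\le U_{k-1}$ for $k<i$ and $B\cap C_k\le U_k$ for $k\ge i$, so $B\le U$.

Suppose that $S\le U$, and take $\varphi$ as in Observation \ref{index:obs}. The choice of $i$ gives $\varphi(i)\ne i-1$. If $\varphi(i)<i-1$, then $C_1+\dots+C_i\le C_1+\dots+C_{i-1}$, contrary to \eqref{minimal:eq}. So $\varphi(i)\ge i$. In the same way $\varphi(j)\ne j$, and $\varphi(j)>j$ would give $C_j+\dots+C_n\le C_{j+1}+\dots+C_n$. So $\varphi(j)<j$.

It follows that $i<j$, and that there is a $k$ with $i\le k<j$, $\varphi(k)\ge k$ and $\varphi(k+1)<k+1$. As $\varphi$ is non-decreasing, $\varphi(k)=\varphi(k+1)=k$. Then $C_k+C_{k+1}\le V_k$, contradicting Claim \ref{pair:claim}.
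\end{proof}

\begin{proof}[Proof of Theorem \ref{negative:thm}]
Let $S$ be a supremum of incomparable orders $A$ and $B$. Then $A<S$ and $B<S$, so by Proposition \ref{avoid:prop}, $S$ is not a finite sum of indecomposable orders. Any non-empty order which is not such a sum can be written as a sum of two strictly smaller orders, at least one of which is again not such a sum. Iterating this gives a sequence $S>S_1>S_2>\cdots$.

If $A$ and $B$ were $\sigma$-scattered, then so would be $S$, since $S\le A+B$. The sequence would then contradict Theorem \ref{laver:thm}.
\end{proof}

\section{Larger lattices}\label{large:sec}

To prove Theorem \ref{large:thm} we nest $\kappa$ copies of the construction of \S\ref{positive:sec}, each inside a single point of the previous one, and give each copy one optional mark. We first need a way to stop an embedding from moving one level of the nest into another.

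Fix an infinite cardinal $\kappa$ and let $\lambda\coloneqq(2^\kappa)^+$. Choose pairwise disjoint stationary sets $S_\alpha\subseteq\lambda$, for $\alpha<\kappa$, consisting of ordinals of cofinality $\omega$. For each $\delta<\lambda$ of cofinality $\omega$, choose a strictly increasing $\omega$-sequence $\eta_\delta$ with supremum $\delta$. Let
\[K_\alpha\coloneqq\{\eta_\delta:\delta\in S_\alpha\},\]
ordered lexicographically. Orders of this kind are due to Baumgartner \cite{baumgartner}. The following property of them is standard, and we include a proof by elementary submodels in the style of \cite{ishiumoore}.

\begin{lemma}\label{ladder:lemma}
Let $\alpha<\kappa$, and let $H$ be a linear order which is the union of at most $2^\kappa$ subsets, each isomorphic to some $K_\beta$ with $\beta\neq\alpha$. Then $K_\alpha\not\le H$.
\end{lemma}
\begin{proof}
Suppose otherwise. A union of fewer than $\lambda$ non-stationary sets is non-stationary. So there are a stationary $S'\subseteq S_\alpha$, an ordinal $\beta\ne\alpha$ and an embedding $f$ of $Y\coloneqq\{\eta_\delta:\delta\in S'\}$ into $K_\beta$. Take a large regular $\theta$ and an elementary submodel $M\prec H(\theta)$ with $\lambda,f,Y,K_\beta\in M$, such that $\delta\coloneqq M\cap\lambda$ is an element of $S'$. Every finite sequence of ordinals below $\delta$ is in $M$, but $\eta_\delta$ is not.

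Write $f(\eta_\delta)=\eta_\varepsilon$. If $\varepsilon<\delta$, then $\eta_\varepsilon$, and with it $\eta_\delta$, would belong to $M$. Also $\varepsilon\ne\delta$, since $\varepsilon\in S_\beta$. Thus $\varepsilon>\delta$, and there is a least $n$ with $\eta_\varepsilon(n)\ge\delta$. The set
\[Z\coloneqq\{y\in Y:f(y)\res n\le_{\mathrm{lex}}\eta_\varepsilon\res n\}\]
is an initial segment of $Y$ and belongs to $M$. For $y\in Y\cap M$ we have $f(y)(n)<\delta$, and so $y\in Z$ if and only if $y<\eta_\delta$.

For $k\in\omega$ let $Y_k\coloneqq\{y\in Y:y\res k=\eta_\delta\res k\}$, which is an element of $M$. Since $\eta_\delta\notin M$, it is not the least element of $Y_k$. So for some $m$ there is a $y\in Y_k$ with $y\res m<_{\mathrm{lex}}\eta_\delta\res m$, and by elementarity there is such a $y$ in $M$. Hence $Y_k$ meets $Z$. Since $\eta_\delta$ is not the greatest element of $Y_k$ either, the same argument shows that $Y_k$ meets $Y\setminus Z$.

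Thus every finite initial segment of $\eta_\delta$ has extensions in both $Z$ and $Y\setminus Z$. No other element of $Y$ has this property, because two disjoint convex subsets of $Y$ cannot both meet $Z$ and $Y\setminus Z$. So $\eta_\delta$ is definable from $Y$ and $Z$ and belongs to $M$, a contradiction.
\end{proof}

Now fix distinct $p,q\in T$. The next level of the nest will be placed at $p$, and the optional mark at $q$. Let $N$ be the set of points of $X\cup\{p,q\}$ in the coset of $p$, and let $P$ be the set of its remaining points. Both $N\cap X$ and $P\cap X$ are dense in $(0,1)$.

\begin{defn}
For $\alpha<\kappa$, an \emph{address of depth $\alpha$} is a sequence $a$ of length $\alpha+1$ with $a(\beta)\in N$ for $\beta<\alpha$ and $a(\alpha)\in P$. Order the addresses of all depths lexicographically, and let $L$ be the linear order obtained by replacing each address of depth $\alpha$ by a copy of $K_\alpha$.
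\end{defn}

No address is a proper initial segment of another, so any two are compared at their first difference. There are at most $2^\kappa$ addresses. For $z\in L$, write $z(\beta)$ for the $\beta$th entry of the address of $z$. For $\alpha\le\kappa$ let
\[W_\alpha\coloneqq\{z\in L:z(\beta)\text{ is defined and equal to }p\text{ for all }\beta<\alpha\}.\]
These sets are convex, with $W_0=L$ and $W_\kappa=\emptyset$. If $z\in W_\alpha$, then $z(\alpha)$ is defined. So for $\alpha<\kappa$, the set $W_\alpha$ is the sum of the \emph{cells}
\[W_\alpha(x)\coloneqq\{z\in W_\alpha:z(\alpha)=x\},\qquad x\in X\cup\{p,q\},\]
and $W_\alpha(p)=W_{\alpha+1}$. If $x\in P$, then $W_\alpha(x)$ is a copy of $K_\alpha$. If $x\in N$, then $W_\alpha(x)$ is a union of at most $2^\kappa$ copies of orders $K_\beta$ with $\beta>\alpha$, among which is $K_{\alpha+1}$. Lemma \ref{ladder:lemma} therefore gives the following.

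\begin{obs}\label{cell:obs}
No cell $W_\alpha(x)$ embeds both $K_\alpha$ and $K_{\alpha+1}$.
\end{obs}

For $I\subseteq\kappa$ define
\[L_I\coloneqq L\setminus\bigcup_{\alpha\in\kappa\setminus I}W_\alpha(q).\]
Note that every cell $W_\alpha(x)$ with $x\in X$ is contained in $L_\emptyset$.

\begin{lemma}\label{reflect:lemma}
$L_I\le L_J$ if and only if $I\subseteq J$.
\end{lemma}
\begin{proof}
If $I\subseteq J$ then $L_I\subseteq L_J$. Conversely, let $f:L_I\to L_J$ be an embedding. We show by induction on $\alpha<\kappa$ that
\begin{equation}\label{level:eq}
f(z)\in W_\alpha\ \text{ and }\ f(z)(\alpha)=z(\alpha)\qquad\text{for all }z\in L_I\cap W_\alpha.
\end{equation}
The first assertion follows from \eqref{level:eq} at the earlier levels. For the second, choose $z_x\in W_\alpha(x)$ for each $x\in X$, and put $g(x)\coloneqq f(z_x)(\alpha)$. Then $g:X\to X\cup T$ is non-decreasing. If $x<y$, the interval of $L_I$ between $z_x$ and $z_y$ contains copies of both $K_\alpha$ and $K_{\alpha+1}$, because $P\cap X$ and $N\cap X$ are dense. By Observation \ref{cell:obs}, $f$ does not map this interval into a single cell of $W_\alpha$, so $g(x)<g(y)$.

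By Lemma \ref{rigid:lemma}, $g$ is the inclusion. Hence if $z\in L_I\cap W_\alpha$, and $x<z(\alpha)<y$ with $x,y\in X$, then $x\le f(z)(\alpha)\le y$. Since $X$ is dense, \eqref{level:eq} follows.

If now $\alpha\in I$, then $f$ maps the non-empty set $W_\alpha(q)$ into $L_J\cap W_\alpha(q)$, and so $\alpha\in J$.
\end{proof}

To adapt Claims \ref{sup:claim} and \ref{inf:claim} we need two more pieces of notation. First, let $z\in W_\alpha$ and $\gamma\in\Gamma$, with $0<z(\alpha)+\gamma<1$. By Observation \ref{shift:obs}, $z(\alpha)+\gamma\in X$, and this point lies in $N$ exactly when $z(\alpha)$ does. So adding $\gamma$ to the $\alpha$th entry of the address of $z$ gives another address of the same depth. Let $z+_\alpha\gamma$ be the point corresponding to $z$ at the new address. For fixed $\alpha$ and $\gamma$, the map $z\mapsto z+_\alpha\gamma$ is strictly increasing on its domain and takes its values in $L_\emptyset\cap W_\alpha$.

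Second, for $\alpha\le\kappa$, the \emph{$\alpha$-blocks} are the set $W_\alpha$, which we call \emph{central}, and the cells $W_\beta(x)$ with $\beta<\alpha$ and $x\ne p$. They partition $L$ into convex sets (the central one being empty if $\alpha=\kappa$). Directly from the definitions:
\begin{enumerate}[(i)]
\item for each $I\subseteq\kappa$, a non-central $\alpha$-block is either contained in $L_I$ or disjoint from it;
\item any two distinct non-empty $\alpha$-blocks are contained in distinct cells of $W_\beta$ for some $\beta<\alpha$.
\end{enumerate}

\begin{lemma}\label{largesup:lemma}
Let $\II\subseteq\mathcal P(\kappa)$ be non-empty. If $L_I\le U$ for all $I\in\II$, then $L_{\bigcup\II}\le U$.
\end{lemma}
\begin{proof}
Fix embeddings $e_I:L_I\to U$ for $I\in\II$. Let $\alpha<\kappa$ be least such that there are $I,J\in\II$, $z\in L_I\cap W_\alpha$ and $w\in L_J\cap W_\alpha$ with
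\[w(\alpha)<z(\alpha)\quad\text{and}\quad e_I(z)\le e_J(w).\]
If there is no such ordinal, let $\alpha\coloneqq\kappa$. We define $e:L_{\bigcup\II}\to U$ separately on each $\alpha$-block.

By (i), a non-central block which meets $L_{\bigcup\II}$ is contained in $L_{I'}$ for some $I'\in\II$. On this block let $e$ agree with one such $e_{I'}$.

If $\alpha<\kappa$, take $I,J,z,w$ as above and a real $m$ with $w(\alpha)<m<z(\alpha)$. Pick $\gamma,\gamma'\in\Gamma$ with $0<\gamma<z(\alpha)-m$ and $w(\alpha)-m<\gamma'<0$. On the central block put
\[e(v)\coloneqq\begin{cases*}
e_I(v+_\alpha\gamma)& if $v(\alpha)\le m$;\\
e_J(v+_\alpha\gamma')& if $v(\alpha)>m$.
\end{cases*}\]
The values are below $e_I(z)$ in the first case and above $e_J(w)$ in the second. So $e$ is strictly increasing on the central block as well.

In every case, $e(v)$ has the form $e_{I'}(v')$ for some $I'\in\II$ and some $v'\in L_{I'}$ in the same block as $v$. By (ii) and the minimality of $\alpha$, the map $e$ therefore also preserves the order between points of different blocks.
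\end{proof}

\begin{lemma}\label{largeinf:lemma}
Let $\II\subseteq\mathcal P(\kappa)$ be non-empty. If $D\le L_I$ for all $I\in\II$, then $D\le L_{\bigcap\II}$.
\end{lemma}
\begin{proof}
Fix embeddings $d_I:D\to L_I$ for $I\in\II$. Let $\alpha<\kappa$ be least such that there are $I,J\in\II$ and $z\in D$ with
\[d_I(z),d_J(z)\in W_\alpha\quad\text{and}\quad d_I(z)(\alpha)<d_J(z)(\alpha).\]
If there is no such ordinal, let $\alpha\coloneqq\kappa$. By (ii) and the minimality of $\alpha$, each $\alpha$-block $B$ has the same preimage $D_B$ under all of our embeddings. The order $D$ is the sum of the $D_B$, taken in the order of the blocks. So it suffices to embed each $D_B$ into $B\cap L_{\bigcap\II}$.

If $B$ is not central and $D_B\neq\emptyset$, then $B\subseteq L_{\bigcap\II}$ by (i), and any one of our embeddings will do.

If $\alpha<\kappa$ and $B=W_\alpha$, take $I,J,z$ as above and a real $m$ strictly between $d_I(z)(\alpha)$ and $d_J(z)(\alpha)$. Pick $\gamma,\gamma'\in\Gamma$ with $0<\gamma<m-d_I(z)(\alpha)$ and $m-d_J(z)(\alpha)<\gamma'<0$. For $v\in D_B$ put
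\[d(v)\coloneqq\begin{cases*}
d_I(v)+_\alpha\gamma& if $v\le z$;\\
d_J(v)+_\alpha\gamma'& if $v>z$.
\end{cases*}\]
The $\alpha$th entry of $d(v)$ lies in $(0,m)$ in the first case and in $(m,1)$ in the second. Hence $d$ embeds $D_B$ into $L_\emptyset\cap W_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large:thm}]
Lemma \ref{reflect:lemma} gives (a), and Lemmas \ref{largesup:lemma} and \ref{largeinf:lemma} give (b). By Birkhoff's representation theorem \cite{birkhoff}, every distributive lattice is isomorphic to a family of sets closed under binary unions and intersections. We may take these sets to be subsets of an infinite cardinal $\kappa$, and compose the isomorphism with $I\mapsto L_I$.
\end{proof}

\section{Further work}

By Theorems \ref{real:thm} and \ref{negative:thm}, the least size of a supremum of two incomparable orders is at least $\aleph_1$ and at most $\cc$. This determines it under the Continuum Hypothesis.

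\begin{question}
Does \ax{ZFC} prove that there are two incomparable orders of size $\aleph_1$ with a supremum? Does Martin's Axiom rule out examples of size less than $\cc$?
\end{question}

We also do not know whether Theorem \ref{large:thm} has a converse.

\begin{question}
Suppose that a lattice embeds into the class of linear orders by a map taking joins to suprema and meets to infima. Must it be distributive?
\end{question}

\end{document}
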